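\documentclass{amsart}

\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\End}{\on{End}}
\newcommand{\Spc}{\on{Spc}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Proj}{\on{Proj}}
\newcommand{\supp}{\on{supp}}
\newcommand{\open}{\on{open}}
\newcommand{\cone}{\on{cone}}
\newcommand{\comp}{\on{comp}}
\newcommand{\Db}{\on{D}_b}
\newcommand{\catI}{\mathscr{I}}
\newcommand{\catJ}{\mathscr{J}}
\newcommand{\catK}{\mathscr{K}}
\newcommand{\catM}{\mathscr{M}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\catQ}{\mathscr{Q}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Weyl}[2]{{#1}/\!\!/{#2}}
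\newcommand{\sbull}{{\scriptscriptstyle\bullet}}
\newcommand{\tH}{\on{H}^{\sbull\sbull}}
\newcommand{\cPsi}{\check{\Psi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title[Twisted cohomology from fixed spheres]{Permutation twisted cohomology from the top cells of fixed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite $p$-group, Miller proved that the comparison map from the Balmer spectrum of permutation modules to the homogeneous spectrum of the remixed twisted cohomology ring is injective with dense image. When the ring is Noetherian, he showed that the map is an open immersion and that the spectrum is a Dirac scheme. G\'omez and Miller then proved that the ring is always Noetherian. We give a short proof of all these statements. The main observation is that the top cells of the $H$-fixed part of a large representation sphere form the beginning of an injective resolution for the Weyl group of $H$. Every cohomology class of a Weyl group is therefore a cycle on a sphere, and the orbit sums of these cycles separate the points of the spectrum.
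\end{abstract}

\maketitle

Throughout, $G$ is a finite $p$-group and $k$ is a field of characteristic $p$.

\section*{Introduction}

A finite $G$-CW-complex has a cellular chain complex made of permutation modules, and so defines an object of their bounded homotopy category $\catK(G)$. This object remembers the chains on the fixed points of each subgroup $H$, together with the action of the Weyl group $\Weyl{G}{H}=N_G(H)/H$. They are recovered by the Brauer quotient, or modular fixed point functor,
\[\cPsi^H\colon\catK(G)\to\Db(k[\Weyl{G}{H}]).\]

Balmer--Gallauer \cite{BG25} showed that these functors account for all points of the Balmer spectrum $\Spc(\catK(G))$, which is thus a union of cohomological varieties of Weyl groups. For elementary abelian groups they also described how the varieties fit together, by embedding the spectrum in that of a single multigraded ring. Miller \cite{Mil25b} extended this description to $p$-groups. Our purpose is to give a simpler proof of his theorem.

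\subsection*{Twisted cohomology and Dirac geometry}
For a real representation $V$ of $G$, let $u_V\in\catK(G)$ be the reduced cellular chain complex of the sphere $S^V=V\cup\{\infty\}$. It is invertible, or \emph{endotrivial}. Let $\calB(G)=\{u_1,\dots,u_r\}$ consist of the $u_V$ with $V$ irreducible and nontrivial, taken up to isomorphism. For $q\in\N^r$ put $k(q)=u_1^{\otimes q_1}\otimes\dots\otimes u_r^{\otimes q_r}$. Miller's \emph{remixed twisted cohomology ring} is
\[\tH(G)=\bigoplus_{s\in\Z}\bigoplus_{q\in\N^r}\Hom_{\catK(G)}(k,k(q)[s]).\]
It comes with a comparison map
\[\comp_G\colon\Spc(\catK(G))\to\Spec^h(\tH(G)).\]
Each subgroup $H$ gives an open subset $U(H)$ of the source and a corresponding localization $\calL_G(H)$ of $\catK(G)$; see Construction~\ref{con:cover}.

\begin{introthm}\label{thm:main}
The following hold for every finite $p$-group $G$.
\begin{enumerate}
\item The map $\comp_G$ is injective. \textup{(Theorem~\ref{thm:inj})}
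\item The $k$-algebra $\tH(G)$ is finitely generated and Noetherian. \textup{(Theorem~\ref{thm:noeth})}
\item The map $\comp_G$ is an open immersion with dense image. \textup{(Theorem~\ref{thm:open})}
\item For every $H\le G$, the comparison map of $\calL_G(H)$ is a homeomorphism
\[U(H)\xrightarrow{\ \sim\ }\Spec^h\big(\End^\sbull_{\calL_G(H)}(k)\big),\]
and these charts make $\Spc(\catK(G))$ a Dirac scheme. \textup{(Corollary~\ref{cor:dirac})}
\end{enumerate}
\end{introthm}

This is \cite[Theorems C and D]{Mil25b} with the Noetherian hypothesis removed. Miller verified that hypothesis for Dedekind groups and for $D_8$, and G\'omez--Miller \cite[Theorem B]{GM26} proved it in general. So the statement is known, and our contribution is the proof.

\subsection*{Earlier proofs}
The central step is to lift the cohomology of $\Weyl{G}{H}$ to $\tH(G)$. In \cite{Mil25b} this takes several stages. A study of complexes over the orbit category produces \emph{forerunners}, which are morphisms from $k$ to a shift of $u_V$ that $\cPsi^H$ inverts. Next, Koszul objects and the theorem on finite permutation resolutions \cite{BG23} identify $\catK(G)|_{U(1)}$ with $\Db(kG)$. Applied to $\Weyl{G}{H}$, this writes a cohomology class as a fraction of twisted classes. The numerator is inflated to $N_G(H)$, its twist is enlarged by means of the Mackey formula, and the result is multiplied by an auxiliary class and transferred to $G$. Separate arguments distinguish primes attached to different subgroups, obtain density from a nilpotence theorem, and obtain the open immersion from a theorem of Sanders \cite{San25}.

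G\'omez--Miller \cite{GM26} prove an analogue with a single twist, for all finite groups and all commutative coefficient rings. They describe their injectivity proof as a variation of Miller's. They establish the homeomorphism one chart at a time, and afterwards identify the image.

\subsection*{Lifting from fixed spheres}
We write the lift down directly. If $V$ is large, then all cells of $S^{V^H}$ near the top dimension have stabilizer exactly $H$. The chain complex of $S^{V^H}$, read from the top down, is then the beginning of an injective resolution of $k$ over $\Weyl{G}{H}$. Hence a cohomology class of $\Weyl{G}{H}$ is represented by an invariant cycle $z$ on these cells, and
\[\sum_{g\in G/N_G(H)}gz\]
lifts it. This is Lemma~\ref{lem:lift}. The same lemma, applied to the class $1$, constructs the forerunners and distinguishes the subgroups. It replaces all the stages listed above up to injectivity. In particular, we never consider the twisted cohomology of a group other than $G$, and injectivity is proved before any localization of $\catK(G)$ has been identified.

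We quote two substantial theorems, both of which are also starting points of \cite{Mil25b} and \cite{GM26}. One says that every prime of $\catK(G)$ comes from a Weyl group, and the other is the theorem of Benson--Carlson--Rickard. No lemma of \cite{Mil25b} or \cite{GM26} is assumed.

Several ideas are borrowed. The transfer from the normalizer, and the way stabilizers of cells control its Brauer quotients, are taken from \cite[Sections 4 and 6]{Mil25b}, where the cellular approach is credited to joint work with G\'omez. Approximating group cohomology by the free part of a large representation is a classical device, see for instance \cite{Tot99}, and permutation resolutions that are free in a range appear in \cite{BG23}. The rest of our proof consists of two applications of Nakayama's lemma, both given in full. The first is the finite generation criterion of G\'omez--Miller \cite[Theorem C]{GM26}. The second adapts an argument of Lau \cite[Section 2]{Lau23} to the twisted ring, where it gives the image and the topology at once.

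\subsection*{Organization}
Section 1 collects definitions and the two quoted theorems. Section 2 proves the lifting lemma, and Section 3 deduces injectivity. Section 4 treats Noetherianity. Section 5 completes the proof of Theorem~\ref{thm:main}, and then recovers \cite[Theorems A and B]{Mil25b}.

\subsection*{Notation}
We largely keep the notation of \cite{Mil25b}. Complexes are graded homologically, and $M[i]$ is the module $M$ placed in degree $i$. The tensor unit is $k$, the dual of $x$ is $x^*$, and $\langle x\rangle$ is the thick $\otimes$-ideal generated by $x$. We write $K\le_GH$ if $K$ lies in a conjugate of $H$, and $K>H$ for proper containment.

\section{Preliminaries: Permutation modules and representation spheres}

\subsection{Tensor-triangular geometry}
Let $\catK$ be an essentially small rigid tt-category. The points of $\Spc(\catK)$ are the prime thick $\otimes$-ideals, and the closed subsets are the intersections of supports $\supp(x)=\{\catP\mid x\notin\catP\}$. By rigidity all thick $\otimes$-ideals are radical, so by \cite[Lemma 4.2]{Bal05},
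\begin{equation}\label{eq:rad}
\text{a thick $\otimes$-ideal is the intersection of the primes containing it.}
\end{equation}
For a morphism $f$, put $\open(f)=\{\catP\mid\cone(f)\in\catP\}$. By \eqref{eq:rad}, the objects whose support misses $\open(f)$ form the ideal $\langle\cone(f)\rangle$. The restriction $\catK|_{\open(f)}$ is therefore the idempotent completion of $\catK/\langle\cone(f)\rangle$.

\subsection{Permutation modules}
The bounded homotopy category $\catK(G)$ of finitely generated permutation $kG$-modules is a rigid tt-category. For $H\le G$, the Brauer quotient is a tt-functor $\Psi^H\colon\catK(G)\to\catK(\Weyl{G}{H})$. It sends $kX$ to $k[X^H]$, and it sends a homomorphism $kX\to kY$ to its submatrix indexed by $X^H$ and $Y^H$. In particular, if we regard a $G$-invariant vector of $kY$ as a map $k\to kY$, then $\Psi^H$ discards its coordinates outside $Y^H$. We write $\cPsi^H$ for $\Psi^H$ followed by the passage to $\Db(k[\Weyl{G}{H}])$.

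\begin{theorem}[{\cite[Theorem 2.10]{BG25}}]\label{thm:points}
Fix representatives for the conjugacy classes of subgroups of $G$. Every prime of $\catK(G)$ has the form
\[\catP(H,\catQ):=(\cPsi^H)^{-1}(\catQ)\]
for one of these subgroups $H$ and a prime $\catQ$ of $\Db(k[\Weyl{G}{H}])$.
\end{theorem}

Together with \eqref{eq:rad}, this shows that an object killed by every $\cPsi^H$ is zero.

\begin{theorem}[{\cite{BCR97,BIK11}; see \cite[Proposition 8.5]{Bal10}}]\label{thm:bcr}
Let $W$ be a finite group. A prime $\catQ$ of $\Db(kW)$ is determined by the set of homogeneous classes $\zeta\in\on{H}^\sbull(W;k)$ with $\cone(\zeta)\in\catQ$.
\end{theorem}

\subsection{Representation spheres}
Let $V$ be a finite-dimensional real representation of $G$. By \cite{Ill78}, $S^V$ has a finite $G$-CW-structure with $\infty$ as a $0$-cell. Any such structure will do. An element of $G$ that preserves a cell fixes it pointwise. So the cellular chains relative to $\infty$ form a complex $u_V$ of permutation modules, with the cells other than $\infty$ as a basis. A $G$-invariant $m$-cycle defines a morphism $k\to u_V[-m]$. With the product cells on $S^{V\oplus V'}=S^V\wedge S^{V'}$ we have $u_{V\oplus V'}=u_V\otimes u_{V'}$.

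The cells fixed by $H$ form the subcomplex $S^{V^H}$, which has dimension $\dim V^H$, and $\Psi^H(u_V)$ is its reduced chain complex. A $p$-group acts trivially on a one-dimensional $k$-vector space, so
\begin{equation}\label{eq:marks}
\cPsi^H(u_V)\cong k[\dim V^H].
\end{equation}
Every $\cPsi^H$ thus kills the cone of the coevaluation $k\to u_V\otimes u_V^*$. Hence $u_V$ is invertible.

Write $u_i=u_{V_i}$ for the elements of $\calB(G)$. We will need the following fact:
\begin{equation}\label{eq:sep}
\text{if $K>H$, then $\dim V_i^K<\dim V_i^H$ for some $i$.}
\end{equation}
Indeed, the strict inequality holds for $\R G$, because $\dim(\R G)^H=[G:H]$. So it holds for some irreducible summand $V$ of $\R G$, which must be nontrivial. Then $u_V\cong u_i$ for some $i$, and \eqref{eq:marks} carries the inequality over to $V_i$.

\subsection{The comparison map}
From now on we abbreviate $R=\tH(G)$. Its product is the tensor product of morphisms. A homogeneous element $k\to k(q)[s]$ is called a \emph{section} of \emph{twist} $q$. We write $e_1,\dots,e_r$ for the standard basis of $\N^r$. The symmetry of $u_i\otimes u_i$ is a scalar, and this scalar is $1$ because $\cPsi^G(u_i)\cong k$. So $R$ is graded-commutative, with signs determined by $s$ alone.

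The space $\Spec^h(R)$ of homogeneous primes has a basis of opens $D(f)=\{\mathfrak p\mid f\notin\mathfrak p\}$, where $f$ runs over the sections. The comparison map (\cite{Bal10,DS14}, \cite[Proposition 13.4]{BG25}) is defined by the rule
\begin{equation}\label{eq:comp}
f\notin\comp_G(\catP)\iff\cone(f)\in\catP
\end{equation}
for all sections $f$. It is continuous, since the preimage of $D(f)$ is $\open(f)$.

\section{Lifting from fixed spheres}

\begin{lemma}\label{lem:lift}
Let $V$ be a real representation and $H\le G$. Let $m\le\dim V^H$ be an integer such that $\dim V^K<m$ for all $K>H$. Then for every morphism $\varphi\colon k\to\cPsi^H(u_V)[-m]$ in $\Db(k[\Weyl{G}{H}])$ there is a morphism $f\colon k\to u_V[-m]$ in $\catK(G)$ such that
\[\cPsi^H(f)=\varphi\qquad\text{and}\qquad\cPsi^K(f)=0\ \text{ unless }K\le_GH.\]
\end{lemma}

\begin{proof}
Put $W=\Weyl{G}{H}$, and let $C=\Psi^H(u_V)$ be the reduced chain complex of $S^{V^H}$. A cell with stabilizer $K>H$ lies in $S^{V^K}$, so its dimension is less than $m$. Thus every cell of $S^{V^H}$ of dimension at least $m$ has stabilizer exactly $H$. For $i\ge m$, the $kW$-module $C_i$ is therefore free, and hence injective.

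Let $Z\subseteq C_m$ be the module of cycles, and consider the subcomplex
\[C'=(\cdots\to C_{m+2}\to C_{m+1}\to Z\to0)\]
of $C$. Its inclusion is a quasi-isomorphism, because $C$ has no homology below degree $m$. The quotient $C'/Z[m]$ is a bounded complex of injectives that vanishes in degree $m$. So it receives no nonzero morphism from $k[m]$ in $\Db(kW)$, and
\[\Hom_{kW}(k,Z)\longrightarrow\Hom_{\Db(kW)}(k[m],C)\]
is surjective. In other words, $\varphi$ is represented by an $N_G(H)$-invariant $m$-cycle $z$ on $S^{V^H}$.

Regard $z$ as a cycle on $S^V$, and let $f$ be given by the $G$-invariant cycle
\[\sum_{g\in G/N_G(H)}gz.\]
Every cell occurring in $gz$ has stabilizer exactly $gHg^{-1}$. Hence $\Psi^K$ keeps the summand $gz$ if $K\le gHg^{-1}$, and discards it otherwise. For $K=H$ only $z$ remains, and for $K\not\le_GH$ nothing remains.
\end{proof}

\begin{example}
Let $G=C_2$, let $H=1$, and let $V$ be the sum of $n\ge1$ sign representations. We may take $u_V=(kG\to\dots\to kG\to k)$, in degrees $n,\dots,0$. For $j<n$, the lemma lifts the generator of $\on{H}^j(G;k)$ to the norm element in degree $m=n-j$. For $j=n$ the lift lies on the fixed $0$-cell and survives $\cPsi^G$. So the inequality $\dim V^K<m$ has to be strict.
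\end{example}

\begin{definition}
An \emph{$H$-forerunner} of $u_V$ is a morphism $k\to u_V[-\dim V^H]$ that $\cPsi^H$ sends to an isomorphism.
\end{definition}

In the top dimension, the lemma specializes to Miller's construction of forerunners.

\begin{corollary}\label{cor:fore}
For all $V$ and $H$, the complex $u_V$ has an $H$-forerunner $\iota^H_V$.
\end{corollary}

\begin{proof}
Let $\bar H\ge H$ be the pointwise stabilizer of $V^H$. Then $V^{\bar H}=V^H$, and $V^K\subsetneq V^H$ for $K>\bar H$. Apply Lemma~\ref{lem:lift} to $\bar H$, with $m=\dim V^H$ and with $\varphi$ an isomorphism given by \eqref{eq:marks}. Call the result $\iota^H_V$. The groups $H$ and $\bar H$ fix the same cells, so $\Psi^H(\iota^H_V)$ and $\Psi^{\bar H}(\iota^H_V)$ agree as maps of complexes of vector spaces. The second is a quasi-isomorphism, hence so is the first.
\end{proof}

\begin{construction}\label{con:cover}
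For each $H\le G$ and each $i$, choose an $H$-forerunner $\iota^H_i$ of $u_i$. Following \cite{Mil25b}, put
\[U(H)=\bigcap_{i=1}^r\open(\iota^H_i),\qquad\calL_G(H)=\catK(G)/\langle\cone(\iota^H_1),\dots,\cone(\iota^H_r)\rangle.\]
The spectrum of $\calL_G(H)$ is $U(H)$. This open contains every prime $\catP(H,\catQ)$, so the $U(H)$ cover $\Spc(\catK(G))$. We prove Theorem~\ref{thm:main} for any choice of forerunners, and in particular for the one made in \cite{Mil25b}.
\end{construction}

\section{Injectivity of the comparison map}

\begin{theorem}\label{thm:inj}
The map $\comp_G$ is injective.
\end{theorem}

\begin{proof}
Let $H\le G$ and $\zeta\in\on{H}^j(\Weyl{G}{H};k)$. Put
\[V=(V_1\oplus\dots\oplus V_r)^{\oplus(j+1)},\qquad m=\dim V^H-j.\]
By \eqref{eq:sep}, every $K>H$ satisfies $\dim V^K\le\dim V^H-(j+1)<m$. By \eqref{eq:marks}, we may identify $\cPsi^H(u_V)[-m]$ with $k[j]$. Lemma~\ref{lem:lift} now gives a section $f_{H,\zeta}\in R$, of twist $(j+1,\dots,j+1)$, with
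\[\cPsi^H(f_{H,\zeta})=\zeta\qquad\text{and}\qquad\cPsi^K(f_{H,\zeta})=0\ \text{ unless }K\le_GH.\]

Consider two primes with the same image, and write them as $\catP(H,\catQ)$ and $\catP(K,\catQ')$ by Theorem~\ref{thm:points}. By \eqref{eq:comp}, every section $f$ satisfies
\[\cone(\cPsi^H(f))\in\catQ\iff\cone(\cPsi^K(f))\in\catQ'.\]
For $f=f_{H,1}$ the left side holds. Hence $\cPsi^K(f)\ne0$, for otherwise its cone would have $k[1]$ as a summand and could not lie in $\catQ'$. Thus $K\le_GH$. By symmetry $H$ and $K$ are conjugate, and so they are the same representative.

Taking $f=f_{H,\zeta}$ now shows that $\cone(\zeta)\in\catQ$ if and only if $\cone(\zeta)\in\catQ'$, for every homogeneous $\zeta$. By Theorem~\ref{thm:bcr}, $\catQ=\catQ'$.
\end{proof}

\section{Noetherianity of twisted cohomology}

For $x\in\catK(G)$, consider the graded $R$-module
\[M(x)=\bigoplus_{s\in\Z}\bigoplus_{q\in\N^r}\Hom_{\catK(G)}(k,x\otimes k(q)[s]).\]
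The functor $M$ is homological, and $M(k)=R$. Up to regrading, $M(x\otimes k(q)[s])$ is the submodule $M(x)_{\ge q}$ spanned by the twists in $q+\N^r$. A section $f$ of twist $q$ therefore gives a long exact sequence
\begin{equation}\label{eq:les}
\cdots\to M(x)\xrightarrow{\ f\ }M(x)_{\ge q}\to M(x\otimes\cone(f))\to\cdots,
\end{equation}
where the marked map is multiplication by $f$, up to a sign in each degree.

The next theorem and its method of proof are due to G\'omez--Miller \cite[Theorems B and C]{GM26}.

\begin{theorem}\label{thm:noeth}
Each $M(x)$ is finitely generated over the subalgebra of $R$ generated by the forerunners $\iota^H_i$. In particular, $R$ is a finitely generated $k$-algebra and is Noetherian.
\end{theorem}

\begin{proof}
For $0\le i\le r$, let $S_i$ be the subalgebra generated by the $\iota^H_j$ with $j\le i$ and $H\le G$. It is finitely generated and graded-commutative, hence Noetherian. Let $M_i(x)$ be the part of $M(x)$ in the twists $q$ with $q_j=0$ for all $j>i$. We show by induction on $i$ that $M_i(x)$ is finitely generated over $S_i$ for all $x$. For $i=0$, the space $M_0(x)=\bigoplus_s\Hom(k,x[s])$ is finite-dimensional.

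Let $i>0$, and let $f=\iota^H_i$ for some $H$. We claim that if $M_i(x\otimes\cone(f))$ is finitely generated, then so is $N=M_i(x)$. Let $N^+\subseteq N$ be the part with $q_i\ge1$. The quotient $N/N^+\cong M_{i-1}(x)$ is finitely generated by induction. By \eqref{eq:les}, $N^+/fN$ embeds in $M_i(x\otimes\cone(f))$, so it is finitely generated too. Hence $N/fN$ has finitely many homogeneous generators. Since $f$ raises $q_i$ by one, induction on $q_i$ shows that their lifts generate $N$. This proves the claim.

The object $x\otimes\bigotimes_{H\le G}\cone(\iota^H_i)$ is killed by every $\cPsi^H$, so it is zero. Removing the cones one at a time by the claim, we conclude that $M_i(x)$ is finitely generated.
\end{proof}

\section{The open immersion and Dirac geometry}

\subsection{The image of the comparison map}

\begin{definition}
Let $\Proj(R)\subseteq\Spec^h(R)$ be the union of the opens $D(f_1\cdots f_r)$, where each $f_i$ runs over the sections of twist $e_i$.
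\end{definition}

The image of $\comp_G$ lies in $\Proj(R)$, because the $U(H)$ cover the spectrum. The following lemma will supply primes of $\catK(G)$ with a prescribed image.

\begin{lemma}\label{lem:ideal}
Let $T$ be a multiplicative set of sections. Then
\[\catI_T=\{x\in\catK(G)\mid T^{-1}M(y\otimes x)=0\text{ for all }y\in\catK(G)\}\]
is a thick $\otimes$-ideal. If $t\in T$ has twist $q$, then $T^{-1}(M(y)_{\ge q})=T^{-1}M(y)$ for all $y$, and $\cone(t)\in\catI_T$.
\end{lemma}

\begin{proof}
The first assertion holds because $T^{-1}M$ is homological. After inverting $T$, the composite $M(y)\xrightarrow{t}M(y)_{\ge q}\hookrightarrow M(y)$ is bijective, and its second map is still injective. So both maps become bijective, and \eqref{eq:les} gives $T^{-1}M(y\otimes\cone(t))=0$.
\end{proof}

When $T$ is the set of sections outside a homogeneous prime $\mathfrak p$, we write $M(y)_{\mathfrak p}$ for $T^{-1}M(y)$. The next proof follows Lau's argument in the untwisted case \cite[Section 2]{Lau23}.

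\begin{prop}\label{prop:supp}
For every $x\in\catK(G)$,
\[\comp_G(\supp(x))=\{\mathfrak p\in\Proj(R)\mid M(x\otimes x^*)_{\mathfrak p}\ne0\}.\]
\end{prop}

\begin{proof}
Let $x\notin\catP$ and $\mathfrak p=\comp_G(\catP)$. The coevaluation $\eta\colon k\to x\otimes x^*$ is nonzero in $\catK(G)/\catP$, because the identity of $x$ factors through $\eta\otimes x$. Every section $t\notin\mathfrak p$ is an isomorphism in $\catK(G)/\catP$, so $t\eta\ne0$. Hence $\eta$ is nonzero in $M(x\otimes x^*)_{\mathfrak p}$.

Conversely, let $\mathfrak p$ belong to the right-hand side, and let $T$ be the set of sections outside $\mathfrak p$. Since $\mathfrak p\in\Proj(R)$, the set $T$ contains a section of every twist. By Lemma~\ref{lem:ideal} and \eqref{eq:les}, each object $y$ and section $f$ give an injection
\[M(y)_{\mathfrak p}/fM(y)_{\mathfrak p}\hookrightarrow M(y\otimes\cone(f))_{\mathfrak p}.\]
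By Theorem~\ref{thm:noeth}, $M(y)_{\mathfrak p}$ is finitely generated over the graded-local ring $T^{-1}R$. If it is nonzero and $f\in\mathfrak p$, then Nakayama's lemma shows that $M(y\otimes\cone(f))_{\mathfrak p}\ne0$.

Choose homogeneous generators $f_1,\dots,f_n$ of $\mathfrak p$, and put
\[w=x\otimes x^*\otimes\cone(f_1)\otimes\dots\otimes\cone(f_n).\]
Applying the last step $n$ times gives $M(w)_{\mathfrak p}\ne0$, so $w\notin\catI_T$. By \eqref{eq:rad}, there is a prime $\catP\supseteq\catI_T$ with $w\notin\catP$. No tensor factor of $w$ lies in $\catP$. Hence $\catP\in\supp(x)$ and $\mathfrak p\subseteq\comp_G(\catP)$. On the other hand, $\cone(t)\in\catI_T\subseteq\catP$ for all $t\in T$, so $\comp_G(\catP)\subseteq\mathfrak p$.
\end{proof}

\begin{theorem}\label{thm:open}
The map $\comp_G$ is a homeomorphism onto $\Proj(R)$, which is a dense open subset of $\Spec^h(R)$.
\end{theorem}

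\begin{proof}
By Theorem~\ref{thm:inj} and the case $x=k$ of Proposition~\ref{prop:supp}, the map is a continuous bijection onto the open set $\Proj(R)$. A finitely generated graded module has closed support, so the proposition also shows that each $\comp_G(\supp(x))$ is closed in $\Proj(R)$. Every closed subset of $\Spc(\catK(G))$ is an intersection of supports, and bijections preserve intersections. So the bijection is closed, and hence a homeomorphism.

For density, suppose that $D(f)\ne\emptyset$, and let $T=\{f^n\mid n\ge0\}$. Then $T^{-1}R\ne0$, so $k\notin\catI_T$. By \eqref{eq:rad}, some prime $\catP$ contains $\catI_T$. It contains $\cone(f)$, which means that $\comp_G(\catP)\in D(f)$.
\end{proof}

\subsection{The charts}
We use the subscript $0$ for the part of twist zero, which is still graded by the shift. The next lemma is a case of Balmer's central localization \cite[Theorem 3.6]{Bal10}.

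\begin{lemma}\label{lem:loc}
For every section $f$, the canonical homomorphism of graded rings $R[f^{-1}]_0\to\End^\sbull_{\catK(G)|_{\open(f)}}(k)$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $\catJ=\langle\cone(f)\rangle$. As $f$ is invertible modulo $\catJ$, there is a map
\[M(y)[f^{-1}]_0\to\Hom^\sbull_{\catK(G)/\catJ}(k,y),\]
natural in $y$. We show that it is bijective. By Lemma~\ref{lem:ideal}, the functor $M(-)[f^{-1}]$ vanishes on $\catJ$, so it inverts every $\sigma\colon y\to y'$ whose cone lies in $\catJ$. Each element of the target is a fraction $\sigma^{-1}a$, with such a $\sigma$ and with $a\in M(y')_0$. This gives surjectivity. A homogeneous element of $M(y)$ that vanishes in $\catK(G)/\catJ$ factors through an object of $\catJ$, so it is killed by a power of $f$. This gives injectivity.
\end{proof}

Let $\calO^\sbull_G$ be the sheaf associated to $U\mapsto\End^\sbull_{\catK(G)|_U}(k)$. Recall that a \emph{Dirac scheme} \cite{HP23} is a space with a sheaf of $\Z$-graded, graded-commutative rings that is locally of the form $\Spec^h(A)$, with sections $A[g^{-1}]$ over $D(g)$.

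\begin{corollary}\label{cor:dirac}
For each $H\le G$, the comparison map
\[\comp_{\calL_G(H)}\colon U(H)\to\Spec^h\big(\End^\sbull_{\calL_G(H)}(k)\big)\]
is a homeomorphism. The pair $(\Spc(\catK(G)),\calO^\sbull_G)$ is a Dirac scheme.
\end{corollary}

\begin{proof}
Put $f=\iota^H_1\cdots\iota^H_r$ and $A=R[f^{-1}]_0$. Then $U(H)=\open(f)$ by \eqref{eq:comp}, and so $\calL_G(H)=\catK(G)/\langle\cone(f)\rangle$ by \eqref{eq:rad}. Lemma~\ref{lem:loc} identifies $A$ with $\End^\sbull_{\calL_G(H)}(k)$.

Since $D(f)\subseteq\Proj(R)$, Theorem~\ref{thm:open} gives $U(H)\cong D(f)=\Spec^h(R[f^{-1}])$. The ring $R[f^{-1}]$ has a homogeneous unit of each twist in $\Z^r$, so contraction to $A$ is a homeomorphism $\Spec^h(R[f^{-1}])\cong\Spec^h(A)$. Let $g=a/f^n$ be a homogeneous element of $A$. Under the composite homeomorphism, $D(g)$ corresponds to $\open(af)$, which is the locus in $U(H)$ where $g$ is invertible. The composite is therefore the comparison map of $\calL_G(H)$.

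By Lemma~\ref{lem:loc}, the presheaf defining $\calO^\sbull_G$ takes the value $R[(af)^{-1}]_0=A[g^{-1}]$ on $\open(af)$, compatibly with restriction. It thus agrees with the structure sheaf of $\Spec^h(A)$ on a basis of $U(H)$. As the $U(H)$ cover the spectrum, the last assertion follows.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{Complements}

\begin{remark}
Lemma~\ref{lem:lift} also yields \cite[Theorems A and B]{Mil25b}. Those statements concern arbitrary endotrivials, closed points and the derived category, and for these we quote the same background results as Miller. We use the forerunners constructed in Corollary~\ref{cor:fore}, so that $\cPsi^K(\iota^H_V)=0$ unless $K\le_G\bar H$. Put $U(H)'=U(H)\cap\open(\iota^H_{\R G})$. This open contains every $\catP(H,\catQ)$, so the $U(H)'$ also cover the spectrum.
\begin{enumerate}
\item By the classification of endotrivials \cite{Mil25a} and tom Dieck's realization theorems \cite[III.5]{tD87}, every effective endotrivial is a shift of some $u_V$. So it has forerunners, by Corollary~\ref{cor:fore}. By the same results, $k[1]$ and the $u_i$ generate the Picard group. Since $u_i\cong k[\dim V_i^H]$ over $U(H)$, an endotrivial $C$ with $\cPsi^H(C)\cong k[h]$ is isomorphic to $k[h]$ over $U(H)$, and hence over $U(H)'$.
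\item The closed points of $\Spc(\catK(G))$ are the kernels $\catM(K)$ of the functors $\cPsi^K$ \cite[Corollary 7.31]{BG25}. If $\catM(K)\in U(H)'$, then $\cPsi^K(\iota^H_{\R G})$ is an isomorphism. For $\R G$ we have $\bar H=H$, so $K\le_GH$, while \eqref{eq:marks} gives $[G:K]=[G:H]$. Thus $\catM(H)$ is the only one of these points in $U(H)'$.
\item If $\catP(K,\catQ)\in U(1)$, then $\cPsi^K(\iota^1_i)\ne0$ for all $i$. So $K$ acts trivially on every $V_i$, and $K=1$ by \eqref{eq:sep}. Hence $U(1)=U(1)'$ is the set of primes $\catP(1,\catQ)$, which is the cohomological open. The objects vanishing on it are the acyclic complexes, and the quotient of $\catK(G)$ by these is $\Db(kG)$ by \cite{BG23}. Lemma~\ref{lem:loc} then gives $\on{H}^\sbull(G;k)\cong R[(\iota^1_1\cdots\iota^1_r)^{-1}]_0$.
\end{enumerate}
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses only two properties of the list $V_1,\dots,V_r$. One is \eqref{eq:sep}, and the other is $V_i^G=0$, which fixes the signs in $R$. It therefore applies unchanged to the single reduced regular representation of $G$, or to its double, which is the kind of twist considered in \cite{GM26}. We do not treat the general finite groups and coefficient rings of that paper.
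\end{remark}

\end{document}
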